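\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}
\theoremstyle{remark}
\newtheorem{subrem}[equation]{Remark}

\title[The moduli map and the minimal model program]{The moduli map and the
  minimal model program: a short proof of a theorem of Kebekus and Kov\'acs}
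\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kebekus and Kov\'acs showed that the moduli map of a smooth family of
  canonically polarized varieties over a base of dimension at most three
  factors through the fibration that ends any minimal model program of the
  base. They also proved Viehweg's hyperbolicity conjecture over such bases,
  for fibers with semi-ample canonical bundle. We give a short proof of both
  results that treats all Kodaira dimensions at once. It starts, as the
  original does, from the sheaves of Viehweg and Zuo and from the minimal model
  program. The remaining work is a degree inequality for logarithmic tensors,
  due to Campana and P\u{a}un, which we derive from Yau's theorem on a compact
  orbifold, Bochner's formula and two integrations by parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

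\subsection{Introduction}

Consider a smooth family $f^\circ : X^\circ \to Y^\circ$ of canonically
polarized varieties over a complex quasi-projective manifold. Viehweg's
hyperbolicity conjecture says that maximal variation forces $Y^\circ$ to be of
log general type. For $\dim Y^\circ \le 3$, Kebekus and Kov\'acs \cite{KK10}
proved more: the family is isotrivial along the general fiber of the fibration
produced by the minimal model program. Their argument separates the cases
$\kappa(Y^\circ) = -\infty$, $\kappa(Y^\circ) = 0$ and $\kappa(Y^\circ) > 0$. It
uses extension and vanishing theorems for differential forms on singular pairs,
Miyaoka's uniruledness criterion, index-one covers, a second minimal model
program, and an induction over boundary components.

Campana and P\u{a}un later proved Viehweg's conjecture in every dimension
\cite{CP15, CP19}, and Schnell shortened their argument \cite{Sch17}.
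Factorization theorems in every dimension are due to Lohmann \cite{Loh13} for
Mori fiber spaces and to Taji \cite{Taj16} for Campana's core. The proofs in
\cite{CP15, CP19, Sch17, Taj16} rest on Harder--Narasimhan filtrations, the
algebraicity of positive foliations, and the positivity of relative log
canonical divisors. The work closest to ours is the analytic approach of Campana
and P\u{a}un \cite{CP16} and of Guenancia \cite{Gue16}. It extends a method of
Enoki \cite{Eno88} to pairs, and depends on uniform second-order estimates for
degenerating Monge--Amp\`ere equations with conic or cuspidal singularities.

Here we show that Enoki's method can be carried out without those estimates,
and that it then leads directly to the theorems of \cite{KK10}.

\subsection{Main results}

We prove the following statements, which are \cite[Thms.~1.1, 1.2 and
Cor.~1.3]{KK10}.

\begin{thm}[Viehweg's conjecture in dimension at most three]\label{thm:viehweg}
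  Suppose that a quasi-projective manifold $Y^\circ$ with $\dim Y^\circ \le 3$
  carries a smooth projective family $f^\circ$ whose fibers have semi-ample
  canonical bundle, and that $\Var(f^\circ) = \dim Y^\circ$. Then
  $\kappa(Y^\circ) = \dim Y^\circ$.
\end{thm}

\begin{thm}[Factorization of the moduli map]\label{thm:main}
  Let $Y$ be a projective manifold with $\dim Y \le 3$, let $D \subset Y$ be a
  reduced divisor with simple normal crossings, and let $f^\circ$ be a smooth
  projective family of canonically polarized varieties over $Y^\circ = Y
  \setminus D$. Every run of the minimal model program of $(Y,D)$ ends with a
  Kodaira or Mori fiber space,
  $$
  Y \overset{\lambda}{\dashrightarrow} Y_\lambda \overset{\pi}{\longrightarrow} C,
  $$
  and the moduli map of $f^\circ$ factors birationally through $\pi \circ
  \lambda$.
\end{thm}

\begin{subrem}
  The conclusion has the same meaning as in \cite{KK10}. The family is
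  isotrivial along the general fiber of $\pi \circ \lambda$, so the map $\mu :
  Y^\circ \to \mathcal M$ to the coarse moduli space is the composition of $\pi
  \circ \lambda$ with a rational map $C \dashrightarrow \mathcal M$. We do not
  repeat the explicit description of families over surfaces that is given there
  as an application.
\end{subrem}

\begin{cor}[Bound for the variation]\label{cor:var}
  In the setting of Theorem~\ref{thm:main}, we have $\Var(f^\circ) < \dim
  Y^\circ$ if $\kappa(Y^\circ) = -\infty$, and $\Var(f^\circ) \le
  \kappa(Y^\circ)$ otherwise.
\end{cor}

All three follow from one inequality, valid in every dimension. It is a special
case of \cite[Thm.~1.1]{CP16}, which also allows K\"ahler manifolds and
pseudo-effective classes. Our contribution is its short proof.

\begin{thm}[Degree inequality]\label{thm:degree}
  Let $Z$ be a projective manifold of dimension $n \ge 1$, and $\Delta \subset
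  Z$ a reduced divisor with simple normal crossings. Assume that
  $$
  K_Z + \Delta + Q \sim_\Q E
  $$
  for a nef $\Q$-divisor $Q$ and an effective $\Q$-divisor $E$. If a line bundle
  $\sA$ has a non-zero map to $\Omega^1_Z(\log \Delta)^{\otimes m}$, then every
  nef $\Q$-divisor $H$ satisfies
  $$
  \sA \cdot H^{n-1} \le m \, E \cdot H^{n-1}.
  $$
\end{thm}

\subsection{Outline of proof, outline of paper}

Section~\ref{sec:notation} states the three substantial results that we quote:
the theorem of Viehweg and Zuo, the minimal model program with abundance for
threefolds, and Yau's theorem. No result of \cite{KK10} or of the later papers
named above is used.

Section~\ref{sec:tensors} proves the degree inequality on a compact orbifold
without boundary. Following Enoki, we prescribe the Ricci curvature by means of
a truncated potential of $E$ and apply Bochner's formula. Truncation leaves an
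error term, which \cite{CP16, Gue16} control by pointwise bounds for the
metrics. The main simplification is that an upper bound for their \emph{volume
  forms} is enough, and this bound holds by construction. The reason is
Lemma~\ref{lem:energy}, whose integrations by parts are of a kind familiar from
pluripotential theory \cite{GZ07}.

Section~\ref{sec:roots} deals with the boundary by extracting its $N$-th root
and letting $N \to \infty$. The idea of sending the cone angle to zero comes
from \cite{CP16}. Using only the angles $2\pi/N$ keeps all metrics and tensors
smooth in orbifold charts, so that the boundary requires neither smoothing nor
cut-off functions. Orbifold metrics have been used in related stability
questions, see for instance \cite{Dai26}.

Section~\ref{sec:fiber} applies Theorem~\ref{thm:degree} to a resolution of the
general fiber of $\pi$. There $E$ is exceptional and $H$ is a pull-back, so the
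right hand side is zero. Section~\ref{sec:higher}, which is not needed for the
main results, discusses bases of higher dimension.

\part{TECHNIQUES}

\section{Notation and conventions}\label{sec:notation}

\subsection{Families and Viehweg--Zuo sheaves}

An \emph{snc pair} $(Z,\Delta)$ consists of a connected complex projective
manifold and a reduced, possibly empty, divisor with simple normal crossings.
Adopting the name from \cite{KK10}, we call a line bundle a \emph{Viehweg--Zuo
  sheaf} on $(Z,\Delta)$ if it has a non-zero map to $\Omega^1_Z(\log
\Delta)^{\otimes m}$ for some $m \ge 0$.

Families are smooth and projective, with connected fibers. Their variation
depends only on the generic fiber. For canonically polarized fibers, it equals
the dimension of the image of the moduli map. If all fibers have semi-ample
canonical bundle, then the relative canonical bundle is relatively semi-ample,
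by invariance of plurigenera \cite{Siu02}.

\begin{thm}[{Viehweg--Zuo, \cite[Thm.~1.4(i), (iii)]{VZ02}}]\label{thm:VZ}
  Let $(Z,\Delta)$ be an snc pair and $f$ a family over $Z \setminus \Delta$.
  \begin{enumerate}
  \item If the fibers are canonically polarized, then $(Z,\Delta)$ has a
    Viehweg--Zuo sheaf $\sA$ with $\kappa(\sA) \ge \Var(f)$.
  \item If the relative canonical bundle is relatively semi-ample and $\Var(f) =
    \dim Z$, then $(Z,\Delta)$ has an ample Viehweg--Zuo sheaf.
  \end{enumerate}
\end{thm}

In the second case, \cite{VZ02} gives a big subsheaf of a symmetric power of
$\Omega^1_Z(\log \Delta)$. An ample line bundle maps non-trivially to some
symmetric power of this subsheaf \cite[Lem.~1.2]{VZ02}, which yields the form
stated here.

\subsection{Minimal model program}

We follow the terminology of \cite{KM98}.

\begin{thm}[{Termination and abundance, \cite{K92, Sho96, KMM94}}]\label{thm:MMP}
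  Let $(Y,D)$ be an snc pair with $\dim Y \le 3$. Every run of its minimal model
  program terminates. The result is a birational map $\lambda : Y
  \dashrightarrow Y_\lambda$ whose inverse contracts no divisor, and the
  projective pair $(Y_\lambda, D_\lambda)$, with $D_\lambda = \lambda_* D$, is
  log canonical. There is a surjective morphism $\pi : Y_\lambda \to C$ with
  connected fibers, to a normal projective variety, of one of two kinds.
  \begin{enumerate}
  \item (Mori fiber space) If $\kappa(K_Y + D) = -\infty$, then $\dim C < \dim
    Y$ and $-(K_{Y_\lambda} + D_\lambda)$ is $\pi$-ample.
  \item (Kodaira fiber space) Otherwise $\dim C = \kappa(K_Y + D)$, and
    $K_{Y_\lambda} + D_\lambda$ is $\Q$-linearly equivalent to the pull-back of
    an ample $\Q$-divisor on $C$.
  \end{enumerate}
\end{thm}

\subsection{K\"ahler orbifolds}

Orbifolds are effective, compact and connected. Functions, forms, bundles and
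metrics on them are understood equivariantly in the orbifold charts. Local
computations and Stokes' theorem are then the same as on manifolds. We write
$\ddc = \frac{i}{2\pi} \partial \bar\partial$ and $\Ric \omega = -\ddc \log \det
\omega$, and include the factor $\frac{i}{2\pi}$ in all curvature forms. The
degree of a line bundle on an $n$-dimensional K\"ahler orbifold $(V,\omega_0)$
is $\deg \sL = \int_V c_1(\sL) \wedge \omega_0^{n-1}$.

\begin{thm}[{Yau's theorem \cite{Yau78} for orbifolds, \cite[Thm.~1.1]{Fau19}}]\label{thm:Yau}
  If $u$ is a smooth real function on $V$ and $c = \int \omega_0^n / \int e^u
  \omega_0^n$, then there is a smooth function $\varphi$ such that $\omega =
  \omega_0 + \ddc \varphi$ is K\"ahler and $\omega^n = c\, e^u \omega_0^n$.
\end{thm}

We also need the following standard fact.

\begin{lem}\label{lem:L1}
  There is a constant $c_1$ such that $\int (-\varphi)\, \omega_0^n \le c_1$ for
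  every smooth function $\varphi$ on $V$ with $\max \varphi = 0$ and $\ddc
  \varphi \ge -\omega_0$.
\end{lem}

\begin{proof}
  Cover $V$ by the images of finitely many unit balls $B_j$ in charts, such that
  $\omega_0 = \ddc g_j$ near the closed concentric ball of radius three. Suppose
  that $\varphi(x) \ge -a$ at some $x \in B_j$. The mean value inequality for
  $\varphi + g_j$, on the ball of radius two about $x$, bounds $\int_{B_j}
  (-\varphi)\, \omega_0^n$ in terms of $a$. Hence every ball whose image meets
  that of $B_j$ has a point where $\varphi \ge -a'$, with $a'$ depending only on
  $a$. Start at a maximum of $\varphi$ and use that $V$ is connected.
\end{proof}

\section{Tensors on K\"ahler orbifolds}\label{sec:tensors}

Fix a K\"ahler orbifold $(V,\omega_0)$ of dimension $n \ge 1$, and a line bundle
$\sL$ with a non-zero map $\sL \to (\Omega^1_V)^{\otimes m}$.

\subsection{Two integral inequalities}

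In both lemmas, $\omega = \omega_0 + \ddc \varphi$ is a K\"ahler form with $\max
\varphi = 0$. The first lemma is Bochner's formula as used in \cite{Eno88,
  CP16}.

\begin{lem}[Bochner inequality]\label{lem:bochner}
  Let $P \ge 0$ be a smooth $(1,1)$-form, not necessarily closed, with $\Ric
  \omega \ge -P$. Then $\deg \sL \le m \int P \wedge \omega^{n-1}$.
\end{lem}

\begin{proof}
  Choose a Hermitian metric on $\sL$, with curvature form $\ell$. Together with
  $\omega$, it induces a metric on $\sL^{-1} \otimes (\Omega^1_V)^{\otimes m}$.
  Let $\Theta$ be the curvature of this bundle and $s$ its given section. Since
  $\omega$ is K\"ahler, the $\omega$-trace of the curvature of $\Omega^1_V$ is a
  Hermitian endomorphism whose eigenvalues are those of $-\Ric \omega$ with
  respect to $\omega$. As $P \ge 0$, each of them is at most $\tr_\omega P$.
  Therefore
  $$
  \tr_\omega \langle \Theta s, s \rangle \le |s|^2 \, \tr_\omega (mP - \ell).
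  $$
  For $\varepsilon > 0$, the identity $\ddc |s|^2 = \frac{i}{2\pi} \langle
  \nabla s, \nabla s \rangle - \langle \Theta s, s \rangle$ and the
  Cauchy--Schwarz inequality give
  $$
  \ddc \log (|s|^2 + \varepsilon) \ge
  - \frac{\langle \Theta s, s \rangle}{|s|^2 + \varepsilon}.
  $$
  Multiply by $\omega^{n-1}$ and integrate. By Stokes' theorem,
  $$
  0 \ge \int \frac{|s|^2}{|s|^2 + \varepsilon}\, (\ell - mP) \wedge \omega^{n-1}.
  $$
  Since $s \ne 0$ almost everywhere, the claim follows as $\varepsilon \to 0$.
\end{proof}

\begin{lem}[Energy inequality]\label{lem:energy}
  If $u$ is a smooth function with $\ddc u \ge -\omega_0$, then
  $$
  \int (-u)\, \omega_0 \wedge \omega^{n-1} \le \int (-u - \varphi)\, \omega^n.
  $$
\end{lem}

\begin{proof}
  Substitute $\omega_0 = \omega - \ddc \varphi$ and integrate by parts. As
  $\varphi \le 0$,
  \begin{align*}
    \int (-u)\, \omega_0 \wedge \omega^{n-1}
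    &= \int (-u)\, \omega^n + \int \varphi \, \ddc u \wedge \omega^{n-1} \\
    &\le \int (-u)\, \omega^n + \int (-\varphi)\, \omega_0 \wedge \omega^{n-1}.
  \end{align*}
  The same substitution in the last term gives
  $$
  \int (-\varphi)\, \omega_0 \wedge \omega^{n-1}
  = \int (-\varphi)\, \omega^n
  - \int \tfrac{i}{2\pi}\, \partial \varphi \wedge \bar\partial \varphi \wedge \omega^{n-1}
  \le \int (-\varphi)\, \omega^n,
  $$
  as required.
\end{proof}

\subsection{The degree inequality without boundary}

\begin{prop}\label{prop:orbifold}
  Let $\sB$ be a Hermitian line bundle on $V$ with semi-positive curvature, and
  let $k \ge 1$. If $\sE = K_V^{\otimes k} \otimes \sB$ has a non-zero section
  $\tau$, then
  $$
  \deg \sL \le \frac{m}{k} \deg \sE.
  $$
\end{prop}

\begin{proof}
  Equip $\sE$ with the metric induced by $\omega_0$ and $\sB$, and write its
  curvature form as $k\theta$. Then $\theta \ge -\Ric \omega_0$. Multiplying
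  $\omega_0$ by a positive constant changes neither $\theta$ nor the assertion,
  so we may assume that $-\omega_0 \le \theta \le \omega_0$. We may also assume
  that $|\tau| \le 1$. The function $\psi = \frac1k \log |\tau|^2 \le 0$ is
  integrable, and $\ddc \psi = -\theta$ where $\tau \ne 0$.

  \smallskip\noindent\emph{Step 1: Truncation.}
  Mollify $\max(t,-2)$ to obtain a smooth convex function $\chi : \R \to \R$
  with $\chi(t) = t$ for $t \ge -1$ and $\chi(t) = -2$ for $t \le -3$. For $t
  \le 0$ we have
  $$
  t \le \chi(t) \le 0, \qquad 0 \le \chi'(t) \le 1, \qquad 1 - \chi'(t) \le -\chi(t).
  $$
  The last inequality holds because its left side vanishes for $t \ge -1$, while
  its right side is at least one for $t \le -1$. Given $R > 0$, set $u = R\,
  \chi(\psi/R)$. This function is constant near the zeros of $\tau$, hence
  smooth on $V$, and $\psi \le u \le 0$. By convexity, $\ddc u \ge
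  -\chi'(\psi/R)\, \theta$. It follows that
  \begin{equation}\label{eq:trunc}
    \ddc u \ge -\omega_0 \qquad\text{and}\qquad
    \theta + \ddc u \ge \bigl(1 - \chi'(\psi/R)\bigr)\, \theta \ge \frac{u}{R}\, \omega_0.
  \end{equation}

  \smallskip\noindent\emph{Step 2: The metric.}
  Theorem~\ref{thm:Yau} provides a K\"ahler form $\omega = \omega_0 + \ddc
  \varphi$ with $\max \varphi = 0$ and $\omega^n = c\, e^u \omega_0^n$. Since
  $\psi \le u \le 0$,
  \begin{equation}\label{eq:volume}
    \omega^n \le c_0\, \omega_0^n, \qquad\text{where}\quad
    c_0 = \frac{\int \omega_0^n}{\int e^\psi \omega_0^n}.
  \end{equation}
  The form $P = \theta + \ddc u - \frac{u}{R}\, \omega_0$ is semi-positive by
  \eqref{eq:trunc}, and
  $$
  \Ric \omega = \Ric \omega_0 - \ddc u \ge -\theta - \ddc u \ge -P.
  $$
  Lemma~\ref{lem:bochner} and Stokes' theorem thus yield
  \begin{equation}\label{eq:error}
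    \deg \sL \le \frac{m}{k} \deg \sE + \frac{m}{R} \int (-u)\, \omega_0 \wedge \omega^{n-1}.
  \end{equation}

  \smallskip\noindent\emph{Step 3: The error term.}
  Lemma~\ref{lem:energy} applies by \eqref{eq:trunc}. Combined with
  \eqref{eq:volume} and Lemma~\ref{lem:L1}, it gives
  $$
  \int (-u)\, \omega_0 \wedge \omega^{n-1}
  \le c_0 \int (-u - \varphi)\, \omega_0^n
  \le c_0 \int (-\psi)\, \omega_0^n + c_0 c_1.
  $$
  This bound is finite and independent of $R$. Let $R \to \infty$ in
  \eqref{eq:error}.
\end{proof}

\section{Viehweg--Zuo sheaves on snc pairs}\label{sec:roots}

\subsection{Roots of the boundary}

Let $(Z,\Delta)$ be an snc pair of dimension $n$, and let $N \ge 2$. We recall
the usual orbifold structure $V$ on $Z$ of order $N$ along $\Delta$. Where
$\Delta = \{z_1 \cdots z_l = 0\}$ in local coordinates, a chart is given by
$$
(w_1, \dots, w_n) \longmapsto z = (w_1^N, \dots, w_l^N, w_{l+1}, \dots, w_n),
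$$
with group $(\mathbb Z/N)^l$. Bundles and smooth forms on $Z$ pull back to $V$,
and we keep their names. The equations $w_1 \cdots w_l = 0$ define a divisor on
$V$, whose line bundle we call $\sR$. Since $dz_j/z_j = N\, dw_j/w_j$ for $j \le
l$, we have on $V$
\stepcounter{thm}
\begin{equation}\label{eq:root}
  \sR^{\otimes N} \cong \sO(\Delta), \qquad
  K_V \otimes \sR \cong \sO(K_Z + \Delta), \qquad
  \Omega^1_Z(\log \Delta) \subseteq \Omega^1_V \otimes \sR.
\end{equation}

\begin{lem}\label{lem:kahler}
  If $\beta$ is a K\"ahler form on $Z$, then $\beta + \ddc v$ is a K\"ahler form
  on $V$ for some smooth function $v$ on $V$.
\end{lem}

\begin{proof}
  Let $\sigma_j$ be the sections that define the components of $\Delta$, and
  choose Hermitian metrics on their line bundles over $Z$. The function $v_0 =
  \sum_j |\sigma_j|^{2/N}$ is smooth on $V$. Indeed, in a chart where $\sigma_j$
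  cuts out $z_j = 0$, its $j$-th term is $|w_j|^2$ times a positive smooth
  function.

  On $V$ the form $\beta$ is semi-positive. Its kernel at a point is spanned by
  the $\partial/\partial w_j$ with $j \le l$ and $w_j = 0$. At that point the
  corresponding terms of $\ddc v_0$ are positive multiples of $i\, dw_j \wedge
  d\bar w_j$. The other terms are locally pulled back from smooth forms on $Z$,
  so they vanish on the kernel. Thus $\ddc v_0$ is positive definite on the
  kernel of $\beta$. By compactness, $v = \varepsilon v_0$ works for small
  $\varepsilon > 0$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:degree}}

By continuity we may assume that $H$ is ample. Adding the same arbitrarily small
effective ample $\Q$-divisor to $Q$ and to $E$, we may assume that $Q$ is ample
too. Take $N$ so large that $Q + \frac1N \Delta$ is ample, and form the orbifold
$V$. Lemma~\ref{lem:kahler}, applied to a K\"ahler form in $c_1(H)$, gives a
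K\"ahler form $\omega_0$ on $V$. By Stokes' theorem, the degree of a line bundle
pulled back from $Z$ is its intersection number with $H^{n-1}$.

For sufficiently divisible $k$, the line bundle $\sB = \sO\bigl(k(Q + \frac1N
\Delta)\bigr)$ is ample on $Z$, so it has a metric of semi-positive curvature on
$V$. By \eqref{eq:root}, the bundle $K_V^{\otimes k} \otimes \sB \cong \sO(kE)$
has a non-zero section, and $\sL = \sA \otimes \sR^{\otimes -m}$ has a non-zero
map to $(\Omega^1_V)^{\otimes m}$. Proposition~\ref{prop:orbifold} gives
$$
\sA \cdot H^{n-1} - \frac{m}{N}\, \Delta \cdot H^{n-1} \le m\, E \cdot H^{n-1}.
$$
Now let $N \to \infty$. \qed

\part{THE PROOFS OF THEOREMS~\ref*{thm:viehweg} AND \ref*{thm:main}}

\section{The general fiber}\label{sec:fiber}

\subsection{Setup}\label{ssec:setup}

Let $(Y,D)$ be an snc pair of dimension $n \le 3$ with $Y^\circ = Y \setminus
D$. Take any run of the minimal model program, with $\lambda$ and $\pi$ as in
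Theorem~\ref{thm:MMP}. If $\dim C = n$, then $\kappa(Y^\circ) = n$ and $\pi$ is
birational, so both theorems hold. We therefore assume that $r = n - \dim C$ is
positive.

Resolve $\lambda$ by birational morphisms $p : W \to Y$ and $q : W \to
Y_\lambda$. Let $D_W$ be the sum of the strict transform of $D_\lambda$ and of
all $q$-exceptional prime divisors, and choose $W$ so that $(W,D_W)$ is an snc
pair. Because $(Y_\lambda, D_\lambda)$ is log canonical,
\stepcounter{thm}
\begin{equation}\label{eq:lc}
  K_W + D_W \sim_\Q q^*(K_{Y_\lambda} + D_\lambda) + E,
  \qquad E \text{ effective and $q$-exceptional}.
\end{equation}
As $\lambda^{-1}$ contracts no divisor, every $p$-exceptional divisor is
$q$-exceptional. Hence $p^{-1}(D) \subseteq D_W$, and $f^\circ$ pulls back to a
family $f_W$ over $W \setminus D_W$, of the same variation.

Let $F$ be a general fiber of $g = \pi \circ q : W \to C$, and set $D_F =
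D_W|_F$. The fibers of $g$ are connected. By generic smoothness, applied to $W$
and to the strata of $D_W$, the pair $(F,D_F)$ is an snc pair of dimension $r$.

\begin{prop}\label{prop:fiber}
  Every Viehweg--Zuo sheaf $\sA$ on $(F,D_F)$ has $\kappa(\sA) \le 0$.
\end{prop}

\begin{proof}
  In both cases of Theorem~\ref{thm:MMP}, the $\Q$-divisor $Q =
  -q^*(K_{Y_\lambda} + D_\lambda)|_F$ is nef. Adjunction and \eqref{eq:lc} give
  $$
  K_F + D_F + Q \sim_\Q E|_F.
  $$
  Let $H$ be the pull-back to $F$ of an ample divisor on $Y_\lambda$. The set
  $q(E)$ has codimension at least two in $Y_\lambda$, so it meets the general
  fiber of $\pi$ in dimension at most $r-2$. In particular, it misses that fiber
  if $r = 1$. Thus $E|_F \cdot H^{r-1} = 0$, and Theorem~\ref{thm:degree} shows
  that $\sA \cdot H^{r-1} \le 0$.

  Suppose that $\kappa(\sA) > 0$. Since $F$ is general, it has a point $x$ at
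  which $q$ is a local isomorphism. Some power of $\sA$ has two independent
  sections, and hence a non-zero section that vanishes at $x$. Every component
  of its divisor has non-negative intersection with $H^{r-1}$. A component
  through $x$ is not contracted by $q$, so its intersection is positive. This
  gives $\sA \cdot H^{r-1} > 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:main} and Corollary~\ref*{cor:var}}

By Theorem~\ref{thm:VZ}(1) and Proposition~\ref{prop:fiber}, the restriction of
$f_W$ to $F \setminus D_F$ has variation zero. So $\mu \circ p$ is constant on
$F \setminus D_F$. The image of
$$
(g, \mu \circ p) : W \setminus D_W \longrightarrow C \times \mathcal M
$$
is then an irreducible constructible set with exactly one point over a general
point of $C$. As we are in characteristic zero, its closure maps birationally to
$C$. It is therefore the graph of a rational map $\nu : C \dashrightarrow
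\mathcal M$, and $\mu = \nu \circ \pi \circ \lambda$. This proves
Theorem~\ref{thm:main}. In particular $\Var(f^\circ) \le \dim C$, and
Corollary~\ref{cor:var} follows from the description of $\dim C$ in
Theorem~\ref{thm:MMP}. \qed

\subsection{Proof of Theorem~\ref*{thm:viehweg}}

We must show that maximal variation contradicts $r > 0$. By
Theorem~\ref{thm:VZ}(2), applied to $f_W$, there is an ample line bundle $\sA$
on $W$ and a non-zero map $\sA \to \Omega^1_W(\log D_W)^{\otimes m}$. This map
remains non-zero on the general fiber $F$. As in \cite{KK10, Sch17}, we use the
exact sequence
$$
0 \longrightarrow \sO_F^{\oplus \dim C} \longrightarrow \Omega^1_W(\log D_W)|_F
\longrightarrow \Omega^1_F(\log D_F) \longrightarrow 0.
$$
It induces a filtration of the $m$-th tensor power of the middle term, whose
graded pieces are direct sums of bundles $\Omega^1_F(\log D_F)^{\otimes j}$ with
$0 \le j \le m$. The smallest step that contains the image of $\sA|_F$ yields a
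non-zero map from $\sA|_F$ to one of these bundles. So $\sA|_F$ is a
Viehweg--Zuo sheaf on $(F,D_F)$ with $\kappa(\sA|_F) = r > 0$, contrary to
Proposition~\ref{prop:fiber}. \qed

\section{Bases of higher dimension}\label{sec:higher}

\subsection{The factorization}

The bound on the dimension was used only to invoke Theorem~\ref{thm:MMP}. The
factorization in Theorem~\ref{thm:main} thus holds in any dimension, for every
run of the minimal model program that ends with a Mori fiber space or a good
minimal model.

\subsection{Viehweg's conjecture}

Theorem~\ref{thm:degree} also gives Theorem~\ref{thm:viehweg} in every dimension
$n$, without abundance. The deduction is due to Campana and P\u{a}un \cite{CP15,
  CP16}, and we recall it briefly.

Let $\sO(A)$ be an ample Viehweg--Zuo sheaf in $\Omega^1_Y(\log D)^{\otimes m}$,
and set $L_t = K_Y + D + tA$. Suppose that $t > 0$ is rational and that $L_t$ is
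big. Since $D + tA$ is $\Q$-linearly equivalent to a klt boundary, $L_t$ has a
minimal model \cite[Thm.~1.2]{BCHM10}. Choose $W$, $p$, $q$ and $D_W$ for this
model as in Section~\ref{ssec:setup}. Then
$$
K_W + D_W + t\, p^*A \sim_\Q H + E,
$$
where $E$ is effective and $q$-exceptional, and $H$ is the pull-back under $q$
of a nef and big $\Q$-divisor, with $H^n = \vol(L_t)$. In particular, $H + E$ is
$\Q$-linearly equivalent to an effective $\Q$-divisor. The Khovanskii--Teissier
inequality \cite[Thm.~1.6.1]{Laz04} and Theorem~\ref{thm:degree} give
$$
(A^n)^{1/n} (H^n)^{1 - 1/n} \le p^*A \cdot H^{n-1} \le m\, H^n,
$$
so that $\vol(L_t) \ge A^n/m^n$. The function $t \mapsto \vol(L_t)$ is
continuous \cite[Thm.~2.2.44]{Laz04} and positive for large $t$. For $t \ge 0$
it therefore takes no value in the interval $(0, A^n/m^n)$, and so it is
positive at $t = 0$. In other words, $K_Y + D$ is big.

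\end{document}
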